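\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\crd}{\mathrm{crd}}
\newcommand{\diam}{\mathop\mathrm{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{An Inversion Formula for the Signature of\\ Rectifiable Paths in Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The signature of a path is its sequence of iterated integrals. Hambly and Lyons proved that it determines a reduced path of finite length, and asked how to reconstruct that path effectively. Chang and Lyons proposed the insertion method, which builds a polygon from two consecutive levels of the signature. Its convergence has been known for sufficiently smooth paths and for piecewise linear paths. We prove that for every reduced rectifiable path in a Hilbert space the whole sequence of polygons converges to the path in $W^{1,2}$, and hence in total variation. This gives a closed inversion formula with no regularity hypothesis. We bound the error, independently of dimension, by a higher order version of the quantity ``length minus chord'' from the traveling salesman theorems of Bishop and Krandel.
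\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that we are given the iterated integrals of a path of finite length. Is there a formula for the path? If only finitely many levels are available, how good an approximation do they provide? Chen \cite{Ch58} proved that the iterated integrals determine an irreducible piecewise regular path. Hambly and Lyons \cite{HL10} extended this to all paths of finite length in $\R^d$, up to pieces which retrace themselves, and posed the problem of effective reconstruction. Uniqueness was later proved for rough paths in Banach spaces \cite{BGLY16}.

Explicit reconstructions are known for piecewise linear paths \cite{LX17}, monotone paths \cite{CDNX17}, and paths which are $C^1$ at unit speed \cite{LX18}. The procedures which apply to all rectifiable paths \cite{LX11}, \cite{Ge17} search through discrete approximations. A much simpler proposal is the \textit{insertion method} of Chang and Lyons \cite{CL19}, developed and implemented in \cite{FCLB23}. It computes each edge of an approximating polygon by one tensor contraction. These papers justify the method for smooth and for piecewise linear paths. The general case of bounded variation was left open; see the introduction of \cite{BG23}.

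We have two aims. The first is to prove that the insertion method converges for every reduced rectifiable path. The second is to give an error bound which does not depend on the dimension.

Our error bound resembles Krandel's traveling salesman theorem \cite{Kr21}. Following Bishop \cite{Bi22}, he controls the geometry of an arc in Hilbert space by the excess of its length over its chord, and he localizes this excess as a positive measure. Our bound involves the analogous excess for a sequence of ``higher chords'' read from the signature, and we use his measure at the beginning and at the end of the proof. The step between needs a new tool, because iterated integrals cancel. That tool is a convexity inequality for the levels of the signature.

\subsection{Overview}

Let $H$ be a real Hilbert space. We give $H^{\otimes n}$ its Hilbert (that is, Hilbert--Schmidt) norm, and write $|\cdot|$ for all such norms.

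\begin{defn}[\textit{Paths and signatures}]
A \textit{path} is a Lipschitz map $\gamma:[0,1]\to H$ with $\gamma(0)=0$ and $|\gamma'|=\ell$ almost everywhere, where $\ell=\ell(\gamma)>0$ is its length. Every nonconstant continuous curve of finite length has this form after translation and reparameterization. Its \textit{chord length} is $\crd(\gamma):=|\gamma(1)-\gamma(0)|$, and we use $\ell(\tau)$ and $\crd(\tau)$ in the same way for subarcs $\tau$. Put $S_0(t,t'):=1$ and
\[
S_n(t,t'):=\int_{t<t_1<\dots<t_n<t'}\gamma'(t_1)\otimes\dots\otimes\gamma'(t_n)\,dt_1\cdots dt_n,\qquad S_n:=S_n(0,1).
\]
The sequence $(S_n)_{n\ge0}$ is the \textit{signature} of $\gamma$. We call $\gamma$ \textit{reduced} if $t\mapsto(S_n(0,t))_{n\geq0}$ is injective.
\end{defn}

By \cite{HL10} and \cite{BGLY16}, a path is reduced exactly when it has no tree-like subarc, and every nontrivial signature of a path belongs to exactly one reduced path. So the reduced path is all that one can hope to recover. Every rectifiable Jordan arc is reduced.

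\begin{defn}[\textit{Insertion polygon} \cite{CL19}, \cite{FCLB23}]
For $\eta\in H$, let $\partial_i^\eta:H^{\otimes(n+1)}\to H^{\otimes n}$ contract the $i$-th factor against $\eta$. If $S_n\ne0$, define $v_1,\dots,v_{n+1}\in H$ by
\begin{equation}\label{e:formula}
\ip{\eta}{v_i}:=\frac{\ip{\partial_i^\eta S_{n+1}}{S_n}}{|S_n|^2}\qquad\text{for all }\eta\in H.
\end{equation}
The \textit{insertion polygon} $\gamma_n:[0,1]\to H$ takes the value $v_1+\dots+v_k$ at $\frac{k}{n+1}$ for $0\le k\le n+1$, and is affine between these times.
\end{defn}

In $\R^d$, write $S(w)$ for the coefficient of the word $w$ in the signature. The $a$-th coordinate of $v_i$ is then
\[
\frac{\sum_{w}S(w)\,S(w_1\cdots w_{i-1}\,a\,w_i\cdots w_n)}{\sum_w S(w)^2},
\]
where $w$ runs over the words of length $n$. Equivalently, $v_i$ is the vector whose insertion into $S_n$ at position $i$ best approximates $S_{n+1}$. Our first result is that \eqref{e:formula} inverts the signature.

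\begin{maintheorem}\label{t:A}
Let $\gamma$ be a reduced path in a real Hilbert space. Then $S_n\neq0$ for all large $n$, and
\[
\lim_{n\to\infty}\int_0^1|\gamma_n'(t)-\gamma'(t)|^2\,dt=0,\qquad
\lim_{n\to\infty}\frac{(n+1)|S_{n+1}|}{|S_n|}=\ell(\gamma).
\]
In particular, $\gamma_n\to\gamma$ uniformly and in total variation.
\end{maintheorem}

\begin{remark}[The difficulty]
The earlier analyses of the method estimate the least squares residual by taking absolute values inside the integral, and then divide by a lower bound for $n!|S_n|/\ell^n$. For a general path the first step gives no rate of decay, while the lower bound available for the second is only $e^{-o(n)}$. We will instead bound the error by a small multiple of $|S_n|$ itself.
\end{remark}

An analogue of our error bound is the following theorem, proved in $\R^d$ with dyadic cubes by Bishop \cite{Bi22}. It sharpens the theorems of Jones \cite{Jo90} and Schul \cite{Sc07}. Here $\beta_\Gamma(Q)\diam(Q)$ is the radius of the thinnest cylinder containing $\Gamma\cap Q$.

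\begin{thm}[\cite{Kr21}]\label{t:K}
Let $\Gamma\subseteq\ell_2$ be a rectifiable Jordan arc, and let $\mathscr H$ be a multiresolution family of balls for $\Gamma$ with inflation factor $A>200$. Then
\[
\sum_{Q\in\mathscr H}\beta_\Gamma(Q)^2\diam(Q)\simeq_A\ell(\Gamma)-\crd(\Gamma).
\]
\end{thm}

The analogy is clearest at the top scale, where the squared distance from an arc to its chord is at most a constant times $\ell\cdot(\ell-\crd)$ \cite[Section 2]{Kr21}. The chord is the insertion polygon $\gamma_0$, and $\crd(\gamma)=|S_1|$. The next definition extends the chord length to higher levels.

\begin{defn}[\textit{Higher chords}]
For $n\ge1$ put
\[
\crd_n(\gamma):=\big(n!\,|S_n|\big)^{1/n},\qquad
\delta_n:=\left(\frac{\ell(\gamma)-\crd_n(\gamma)}{\ell(\gamma)}+\frac1n\right)^{1/2}.
\]
\end{defn}

One always has $\crd(\gamma)\le\crd_n(\gamma)\le\ell(\gamma)$; see \eqref{e:super}. Our second result says that the $n$-th excess controls the distance to the $n$-th polygon.

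\begin{maintheorem}\label{t:B}
For every integer $r\ge1$ and every $0<\alpha\le1$ there are $c,C>0$ with the following property. Let $\gamma$ be a path of length $\ell$ in a real Hilbert space, with
\begin{equation}\label{e:hyp}
j!\,|S_j|\ge\alpha\ell^j\qquad\text{for }j=r-1\text{ and }j=r.
\end{equation}
If $\delta_n\le c$, then $S_n\ne0$ and
\begin{equation}\label{e:B1}
\sup_{0\le t\le1}|\gamma_n(t)-\gamma(t)|+\left|\frac{(n+1)|S_{n+1}|}{|S_n|}-\ell\right|\le C\ell\delta_n.
\end{equation}
Moreover, for every division of $\gamma$ into consecutive arcs $\tau_1,\dots,\tau_m$,
\begin{equation}\label{e:B2}
\int_0^1|\gamma_n'-\gamma'|^2\,dt\le8\ell\sum_{j=1}^m\big(\ell(\tau_j)-\crd(\tau_j)\big)+Cm\ell^2\delta_n.
\end{equation}
\end{maintheorem}

If $\gamma$ is not closed, we may take $r=1$ and $\alpha=\crd(\gamma)/\ell$. Closed reduced paths satisfy \eqref{e:hyp} for some larger $r$. For a Jordan arc, Theorem \ref{t:K} identifies the sum in \eqref{e:B2}, up to constants, with the beta sums of the pieces.

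\begin{remark}[Sharpness]
Let $\gamma$ be the planar polygon with edges $e_1/2$ and $e_2/2$. Then $(n!|S_n|)^2=4^{-n}\binom{2n}{n}$, so $\delta_n^2\simeq n^{-1}\log n$. For $k=\lfloor\frac{n+1}2\rfloor$, the second coordinate of $\gamma(\frac k{n+1})$ vanishes, while that of $\gamma_n(\frac k{n+1})$ is
\[
\binom{2n}{n}^{-1}\sum_{j<k}\binom nj^2\frac{k-j}{2(n-j+1)}\simeq n^{-1/2}.
\]
So the power of $\delta_n$ in \eqref{e:B1} cannot be raised.

There is also no rate depending only on $n$, $r$ and $\alpha$. Consider the Jordan arc with vertices $0,e_2,\epsilon e_1,e_1$. For fixed $n$, its insertion polygon tends to the segment $[0,e_1]$ as $\epsilon\to0$, because each level of its signature tends to that of the segment.
\end{remark}

We give two applications. The first concerns the individual slopes, which are the quantities studied in \cite{CL19} and \cite{FCLB23}.

\begin{cor}\label{c:pointwise}
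Let $\gamma$ be a reduced path.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma$ is affine on an open interval $J$, then $\gamma_n'\to\gamma'$ locally uniformly on $J$.
\item If $\gamma'$ is continuous on $[0,1]$, then $\gamma_n'\to\gamma'$ uniformly.
\end{enumerate}
\end{cor}

The second says that the sum over all words can be replaced by one typical word. The resulting polygon involves at most $d(n+1)+1$ coefficients.

\begin{cor}\label{c:word}
Let $H=\R^d$, and assume the hypotheses of Theorem \ref{t:B}. Choose a word $w$ of length $n$ with probability $S(w)^2/|S_n|^2$. Let $\gamma^w$ be the polygon, parameterized like $\gamma_n$, whose $i$-th edge has $a$-th coordinate $S(w_1\cdots w_{i-1}aw_i\cdots w_n)/S(w)$. Then
\[
\E\sup_t|\gamma^w(t)-\gamma(t)|^2\lesssim_{r,\alpha}\sqrt d\,\ell^2\delta_n.
\]
\end{cor}

\subsection{Related Results and Questions}

\subsubsection{Other inversion procedures}
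Lyons and Xu \cite{LX11} approximate a reduced rectifiable path in $\R^d$ uniformly by lattice paths with nearly the same signature. Geng \cite{Ge17} reconstructs reduced rough paths by determining which sequences of small cubes their truncated signature paths visit. His theorem covers more paths than ours, but each approximation draws on the whole signature. The symmetrization procedure of \cite{LX18} uses finitely many levels and requires a continuous unit tangent. Theorem \ref{t:A} requires no regularity, uses a rational function of two levels, and recovers the derivative. Random words appear in \cite{CDNX17}, where monotonicity makes all coefficients nonnegative. Corollary \ref{c:word} needs no such positivity.

\subsubsection{The length conjecture}
The assertion that $\crd_n(\gamma)\to\ell(\gamma)$ for reduced paths, under various tensor norms, is the length conjecture of \cite{HL10} and \cite{CLN18}. Special cases are proved in \cite{HL10}, \cite{LX17} and \cite{BG23}, and the general problem is the subject of Medwed's recent preprint \cite{Me26}. For us it is an input, and we claim no priority for it. Section \ref{s:chords} gives a short proof of the version we need. The limit of ratios in Theorem \ref{t:A} is a stronger statement than this limit of $n$-th roots.

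\begin{remark}[Open questions]
Does Theorem \ref{t:B} hold with absolute constants and without \eqref{e:hyp}? Do the slopes converge at each point where $\gamma'$ is continuous? The insertion problem can also be posed in non-Hilbertian tensor norms \cite{CL19}, and for paths of infinite length. Our proof does not cover either setting.
\end{remark}

\subsection{Preliminaries}
All statements are invariant under scaling, so from now on $\ell=1$. We may replace $H$ by the closed span of $\gamma$, which is separable. Write
\[
G_n:=n!\,S_n,\qquad g_n:=|G_n|.
\]

\subsubsection{Contractions and order statistics}
We call the factors of a tensor power \textit{slots}. Given $p\in H^{\otimes s}$ and a set $I$ of $s$ slots, let $\partial_I^p:H^{\otimes N}\to H^{\otimes(N-s)}$ contract the slots in $I$, in increasing order, against $p$. This operator has norm $|p|$, and its adjoint inserts $p$ into the slots $I$. We need Chen's identity and the shuffle identity:
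\begin{align}
S_N&=\sum_{j=0}^NS_j(0,t)\otimes S_{N-j}(t,1),\label{e:chen}\\
\sum_{\#I=s}\partial_I^pS_N(t,t')&=\ip{p}{S_s(t,t')}\,S_{N-s}(t,t').\label{e:shuffle}
\end{align}
The first comes from cutting a simplex at time $t$. The second comes from dividing a product of two simplices according to the order of the variables.

Let $U_1<\dots<U_N$ be the order statistics of $N$ independent uniform points of $[0,1]$. Then $G_N=\E[\gamma'(U_1)\otimes\dots\otimes\gamma'(U_N)]$. This formula and \eqref{e:shuffle} with $p=S_s$ give, as in \cite{CLN18},
\begin{equation}\label{e:super}
g_s\,g_{N-s}\le g_N\le1.
\end{equation}
Hoeffding's inequality for the number of points below $i/N\pm x$ gives
\begin{equation}\label{e:hoeffding}
\mathbb P\big(|U_i-i/N|>x\big)\le2e^{-2Nx^2},\qquad\text{and so}\qquad
\big(\E|U_i-i/N|^m\big)^{1/m}\lesssim\sqrt{m/N}
\end{equation}
for $m\ge1$, with an absolute constant.

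\subsubsection{The excess measure}
\begin{defn}[\textit{$\mu_e$ measure}, cf.\ {\cite[Section 4.2]{Kr21}}]
For a unit vector $e$, define a positive measure on $[0,1]$ by
\begin{equation}\label{e:mu}
d\mu_e:=\big(1-\ip{e}{\gamma'}\big)\,dt=\tfrac12|\gamma'-e|^2\,dt.
\end{equation}
\end{defn}
Thus $\mu_e([t,t'])=t'-t-\ip{e}{\gamma(t')-\gamma(t)}$. If $e$ is the direction of the chord of $\tau=\gamma|_{[t,t']}$, this equals $\ell(\tau)-\crd(\tau)$. When the chord vanishes, we take any unit vector as its direction.

\subsection{Constants}
Unless indicated otherwise, constants in $\lesssim$, $\simeq$ and $O(\cdot)$, and those called $C$, depend only on $r$ and $\alpha$. The constant $c$ of Theorem \ref{t:B} is chosen last. Since $\delta_n\ge n^{-1/2}$, small $\delta_n$ forces $n$ to be large. Since $1-x\ge e^{-2x}$ on $[0,\frac12]$,
\begin{equation}\label{e:glower}
g_n\ge e^{-2n\delta_n^2}\qquad\text{whenever }\delta_n^2\le\tfrac12.
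\end{equation}

\section{Higher chords: \texorpdfstring{$\crd_n$}{crd}}\label{s:chords}

We begin by showing that the higher excesses of a reduced path tend to zero.

\begin{prop}[cf.\ \cite{CLN18}, \cite{Me26}]\label{p:length}
If $\gamma$ is reduced, then $g_n^{1/n}\to1$.
\end{prop}

Set $\lambda:=\limsup g_n^{1/n}$. Fix $m\geq1$ and a partition $0=s_0<\dots<s_{m+1}=1$, and let $e_j$ be the chord direction of $\gamma|_{[s_j,s_{j+1}]}$. On the simplex $\Delta:=\{0=t_0<t_1<\dots<t_m<t_{m+1}=1\}$ define
\[
P(t):=1-\sum_{j=0}^m\mu_{e_j}([t_j,t_{j+1}])=\sum_{j=0}^m\ip{e_j}{\gamma(t_{j+1})-\gamma(t_j)}.
\]
Then $P$ is continuous, $|P|\le1$, and $P(s)$ is the length of the inscribed polygon. We will prove $P\le\lambda$ by expressing weighted moments of $P$ through the signature.

In this section a \textit{word} is a tensor product of unit vectors. Let $\mathscr A$ be the linear span of the functions $t\mapsto\ip{w}{S_k(0,t)}$, where $k\ge0$ and $w$ is a word of length $k$. By \eqref{e:shuffle}, $\mathscr A$ is a unital algebra. It separates points because $\gamma$ is reduced, so it is dense in $C[0,1]$.

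\begin{lem}\label{l:moments}
Let $\varphi_1,\dots,\varphi_m\in\mathscr A$, let $\xi_1,\dots,\xi_m$ be unit vectors, and put $F(t):=\prod_{j=1}^m\varphi_j(t_j)\ip{\xi_j}{\gamma'(t_j)}$. Then
\[
\limsup_{N\to\infty}\Big|\int_\Delta P^NF\,dt\Big|^{1/N}\le\lambda.
\]
\end{lem}
\begin{proof}
By linearity we may assume that $\varphi_j(t)=\ip{w_j}{S_{k_j}(0,t)}$ for words $w_j$. Put $R:=m+\sum k_j$. The multinomial theorem gives
\[
\frac{P(t)^N}{N!}=\sum_{N_0+\dots+N_m=N}\ \prod_{j=0}^m\ip{e_j^{\otimes N_j}}{S_{N_j}(t_j,t_{j+1})},
\]
a sum of at most $(N+R)^m$ terms. Multiply one term by $F$, integrate over $\Delta$, and write out every iterated integral. We obtain an integral in $N+R$ time variables, each carrying one factor $\ip{\xi}{\gamma'(\cdot)}$ with $|\xi|=1$, over a region defined by order relations.

Among these variables, $N+m$ are already totally ordered. Up to a null set, the region is therefore a union of at most $(N+R)^{R-m}$ full simplices. Each contributes $\ip{w}{S_{N+R}}$ for some word $w$. Hence
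\[
\Big|\int_\Delta P^NF\,dt\Big|\le N!\,(N+R)^R|S_{N+R}|\le(N+R)^Rg_{N+R}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:length}]
Let $\nu$ be the pushforward of $F\,dt$ by $P$, a finite signed measure on $[-1,1]$. By Lemma \ref{l:moments}, the Laurent series at infinity of $\int(z-x)^{-1}d\nu(x)$ converges for $|z|>\lambda$. This Cauchy transform therefore has no jump across $\R\setminus[-\lambda,\lambda]$. By Stieltjes inversion, $\nu$ is supported in $[-\lambda,\lambda]$. In particular,
\[
\int_\Delta(P-\lambda)_+F\,dt=0.
\]
Linear combinations of the products $\prod\varphi_j(t_j)$ are dense in $C([0,1]^m)$. It follows that $(P-\lambda)_+\prod_j\ip{\xi_j}{\gamma'(t_j)}=0$ almost everywhere on $\Delta$. Square this, and sum as each $\xi_j$ runs through an orthonormal basis. We get $P\le\lambda$ almost everywhere, and so everywhere. Thus every inscribed polygon has length at most $\lambda$, and $\lambda=1$.

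It remains to pass to the full limit. Boedihardjo and Geng \cite{BG19} proved that if a finite length path has a nonzero signature level of positive degree, then all but finitely many of its levels are nonzero. (The finite dimensional case suffices here, by orthogonal projection.) So $g_n>0$ for $n\ge n_0$. Given $k$, write a large $n$ as $qk+j$ with $n_0\le j<n_0+k$. Then $g_n\ge g_k^qg_j$ by \eqref{e:super}, so $\liminf g_n^{1/n}\ge g_k^{1/k}$. Taking the supremum over $k$ finishes the proof.
\end{proof}

\section{Marked tensors: \texorpdfstring{$\Psi_N$}{Psi}}\label{s:marked}

This section proves the convexity inequality, Proposition \ref{p:convex}. To state it we need to keep track of the time at which one chosen slot is sampled.

\begin{defn}[\textit{Marked tensors}]
For a bounded Borel function $\varphi$ on $[0,1]$ and $1\le i\le N$, put
\begin{align}
G_{N,i}[\varphi]&:=\E\big[\varphi(U_i)\,\gamma'(U_1)\otimes\dots\otimes\gamma'(U_N)\big]\nonumber\\
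&\phantom{:}=N!\int_0^1\varphi(t)\,S_{i-1}(0,t)\otimes\gamma'(t)\otimes S_{N-i}(t,1)\,dt.\label{e:marked}
\end{align}
Let $K_N$ be the orthogonal sum of $N$ copies of $H^{\otimes N}$. In the $i$-th summand we call slot $i$ \textit{marked}. Fix integers $1\le k\le n$ and $\theta\in\{0,1\}$, and define
\[
u(i):=e^{-\theta(i-k)^2/n}\quad(i\in\mathbb Z),\qquad
\Psi_N[\varphi]:=\big(u(i)\,G_{N,i}[\varphi]\big)_{i=1}^N\in K_N.
\]
\end{defn}

\begin{defn}[\textit{Admissible functions}]
Let $s\ge1$ be an integer. A function $f$ is \textit{$(s,M)$-admissible} if there are $p_0,\dots,p_s\in H^{\otimes s}$ of norm at most $M$ such that
\[
f(t)=\sum_{j=0}^s\ip{p_j}{S_j(0,t)\otimes S_{s-j}(t,1)}\qquad\text{for all }t\in[0,1].
\]
\end{defn}

\begin{prop}\label{p:convex}
There is a constant $C(s,M)$ such that the following holds with $h:=C(s,M)/n$. Let $f$ be $(s,M)$-admissible, let $n\ge4s$, and let $n/2\le N\le2n$. For any bounded Borel $\varphi$, the numbers $x_j:=|\Psi_{N+s-js}[f^j\varphi]|^2$, $j=0,1,2$, satisfy
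\[
x_1^2\le x_0(x_2+hx_1).
\]
\end{prop}

If $X$ is a normal operator, then $j\mapsto|X^j\psi|$ is log-convex. The same is classical for hyponormal operators \cite{St62}. We will realize multiplication by $f$ as an operator which deletes slots, and show that it is normal up to an error $O(1/n)$. For single letters and no mark, an exact commutation relation between insertion and deletion appears in Dieker and Saliola's work on card shuffling \cite{DS18}. Throughout this section, constants depend only on $s$ and $M$.

\subsection{Deletion operators and their commutators}
For $0\le j\le s$, define $B_j:K_N\to K_{N-s}$ as follows. It sends the $i$-th summand to the $(i-j)$-th by $\sum_I\partial_I^{p_j}$, where $I$ runs over the sets consisting of $j$ slots to the left of the mark and $s-j$ slots to its right. If there is no such set, $B_j$ vanishes on that summand. We use the same symbol for every $N$. Applying \eqref{e:shuffle} on both sides of the mark gives
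\begin{multline}\label{e:Baction}
B_j\big(S_a(0,t)\otimes\gamma'(t)\otimes S_b(t,1)\big)\\
=\ip{p_j}{S_j(0,t)\otimes S_{s-j}(t,1)}\ S_{a-j}(0,t)\otimes\gamma'(t)\otimes S_{b-s+j}(t,1)
\end{multline}
for $a\ge j$ and $b\ge s-j$. This is immediate when $p_j$ is an elementary tensor, and it follows in general by linearity and continuity.

\begin{lem}\label{l:comm}
On $K_N$, for $s<N\le2n$ and $0\le j,l\le s$,
\[
\|B_jB_l^*\|\lesssim n^{2s}\qquad\text{and}\qquad\|B_jB_l^*-B_l^*B_j\|\lesssim n^{2s-1}.
\]
\end{lem}
\begin{proof}
Both products send the $i$-th summand into the $(i+l-j)$-th, so it suffices to estimate them on one summand. Let $a=i-1$ and $b=N-i$ be the numbers of slots on the two sides of the mark. Expand each product into terms consisting of one insertion of $p_l$ and one contraction against $p_j$. Every term has norm at most $M^2$.

The number of terms in $B_jB_l^*$ is
\[
\binom{a+l}{l}\binom{a+l}{j}\binom{b+s-l}{s-l}\binom{b+s-l}{s-j}.
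\]
The number in $B_l^*B_j$ is zero if $a<j$ or $b<s-j$, and otherwise it is
\[
\binom{a}{j}\binom{a-j+l}{l}\binom{b}{s-j}\binom{b+j-l}{s-l}.
\]
In all cases, each of the two counts equals
\begin{equation}\label{e:count}
\frac{a^{j+l}\,b^{2s-j-l}}{j!\,l!\,(s-j)!\,(s-l)!}+O(n^{2s-1}).
\end{equation}
(If $a<j$ or $b<s-j$, the main term is itself $O(n^{2s-1})$.) This proves the first bound.

A term of $B_l^*B_j$ deletes a set $I$ of old slots and then places new slots among the survivors, which include the mark. We get the same operator by inserting first and deleting $I$ afterward: put each block of new slots directly after the survivor which is to precede it, or at the very beginning if there is none. This assigns distinct terms of $B_jB_l^*$ to distinct terms of $B_l^*B_j$. The matched terms cancel in the difference. By \eqref{e:count}, only $O(n^{2s-1})$ terms remain.
\end{proof}

\subsection{The convexity inequality}
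\begin{proof}[Proof of Proposition \ref{p:convex}]
Define $X_N:K_N\to K_{N-s}$ to act on the $i$-th summand as $\sum_{j=0}^sc_j(N,i)B_j$, where
\[
c_j(N,i):=\frac{(N-s)!}{N!}\cdot\frac{u(i-j)}{u(i)}=\frac{(N-s)!}{N!}\,e^{\theta(2j(i-k)-j^2)/n}.
\]
The $i$-th summand of $K_{N-s}$ receives one contribution for each $j$, from the $(i+j)$-th summand of $K_N$. So \eqref{e:marked} and \eqref{e:Baction} give
\begin{equation}\label{e:mult}
X_N\Psi_N[\varphi]=\Psi_{N-s}[f\varphi]
\end{equation}
for every $N>s$ and every $\varphi$.

On $K_N$ we have $X_{N+s}X_{N+s}^*-X_N^*X_N=\sum_{j,l}T_{jl}$, where $T_{jl}$ acts on the $i$-th summand as
\[
c_j(N+s,i+l)\,c_l(N+s,i+l)\,B_jB_l^*-c_l(N,i+l-j)\,c_j(N,i)\,B_l^*B_j.
\]
Since $N\simeq n$ and $|i-k|\le2n$, each coefficient here is $O(n^{-s})$. Changing its two arguments by $O(1)$ multiplies it by $1+O(1/n)$. The two scalar products above are therefore $O(n^{-2s})$, and they differ by $O(n^{-2s-1})$. As $T_{jl}$ sends distinct summands to distinct summands, Lemma \ref{l:comm} gives $\|T_{jl}\|\lesssim1/n$. Hence, for a suitable $C(s,M)$,
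\[
\|X_{N+s}X_{N+s}^*-X_N^*X_N\|\le h.
\]
Finally, let $\psi:=\Psi_N[f\varphi]$. By \eqref{e:mult} and the Cauchy--Schwarz inequality,
\[
x_1^2=\ip{\Psi_{N+s}[\varphi]}{X_{N+s}^*\psi}^2\le x_0|X_{N+s}^*\psi|^2\le x_0\big(|X_N\psi|^2+h|\psi|^2\big)=x_0(x_2+hx_1).\qedhere
\]
\end{proof}

We will iterate this inequality through the following lemma. It compares a single ratio with an $m$-th root, in which a loss of $e^{O(m)}$ is harmless.

\begin{lem}\label{l:iterate}
Let $m\ge1$, $x_0>0$ and $x_1,\dots,x_m\ge0$. Suppose that $x_j^2\le x_{j-1}(x_{j+1}+hx_j)$ for $0<j<m$. Then
\begin{equation}\label{e:it1}
x_1/x_0\le(x_m/x_0)^{1/m}+mh.
\end{equation}
If every $x_j$ is positive, then also
\begin{equation}\label{e:it2}
x_m/x_{m-1}\ge(x_m/x_0)^{1/m}-mh.
\end{equation}
\end{lem}
\begin{proof}
Write $\rho_j:=x_{j+1}/x_j$. Whenever $x_{j-1}$ and $x_j$ are positive, the hypothesis reads $\rho_j\ge\rho_{j-1}-h$. For \eqref{e:it1} we may assume that $\rho_0>mh$. By induction all $x_j$ are then positive and all $\rho_j\ge\rho_0-mh$. Multiplying these bounds gives \eqref{e:it1}. For \eqref{e:it2}, multiply the bounds $\rho_j\le\rho_{m-1}+mh$.
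\end{proof}

\section{Consecutive levels: \texorpdfstring{$S_n,S_{n+1}$}{S(n), S(n+1)}}\label{s:levels}

In this section we assume \eqref{e:hyp}, which now reads $g_{r-1},g_r\ge\alpha$. We establish the following estimates.

\begin{prop}\label{p:levels}
If $c$ is small enough and $\delta_n\le c$, then
\begin{equation}\label{e:ratio}
g_{n+1}=\big(1+O(\delta_n)\big)g_n.
\end{equation}
Moreover, for every unit vector $\eta$ and $0\le k\le n+1$,
\begin{equation}\label{e:eigen}
\Big|\sum_{i=1}^k\partial_i^\eta S_{n+1}-\big\langle\eta,\gamma\big(\tfrac k{n+1}\big)\big\rangle S_n\Big|\lesssim\delta_n|S_n|.
\end{equation}
\end{prop}

Both come from Proposition \ref{p:convex}. For the first we take $f=1$. For the second we take a coordinate of $\gamma-\gamma(\frac k{n+1})$.

\subsection{Bound on the ratio of levels}
\begin{lem}\label{l:ratio}
There is $c_1=c_1(r,\alpha)>0$ such that if $\delta_n\le c_1$ and $s\in\{r-1,r\}$, then $g_{n\pm s}=(1+O(\delta_n))g_n$.
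\end{lem}
\begin{proof}
We may assume that $s\ge1$. By \eqref{e:chen}, the function $1$ is $(s,s!/\alpha)$-admissible, with every $p_j$ equal to $S_s/|S_s|^2$. Take $\theta=0$, and put $z_N:=|\Psi_N[1]|^2=Ng_N^2$. Proposition \ref{p:convex} gives
\begin{equation}\label{e:zconvex}
z_N^2\le z_{N+s}(z_{N-s}+hz_N)\qquad\text{for }n/2\le N\le2n,
\end{equation}
with $h\lesssim1/n$.

Write $\delta=\delta_n$ and $m:=\lceil n\delta\rceil$. Then $1/m\le\delta$ and $mh\lesssim\delta$, and $ms\le n/2$ if $c_1$ is small. By \eqref{e:super} and \eqref{e:glower},
\[
(z_{n\pm ms}/z_n)^{1/m}\le\big(2e^{4n\delta^2}\big)^{1/m}\le1+C\delta.
\]
Apply \eqref{e:it1} to $x_j=z_{n-js}$. Apply \eqref{e:it2} to $x_j=z_{n+(m-j)s}$, which are positive by \eqref{e:super}. Together with \eqref{e:zconvex} at $N=n$, these yield
\[
1-C\delta\le\frac{z_n}{z_{n+s}}\le\frac{z_{n-s}}{z_n}+h\le1+C\delta.
\]
Both ratios are therefore $1+O(\delta)$. The lemma follows because $s/n\lesssim\delta$.
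\end{proof}

\begin{proof}[Proof of \eqref{e:ratio}]
Lemma \ref{l:ratio} gives $g_{n+r}=(1+O(\delta_n))g_n$. Using $1-x\le\log(1/x)$ and \eqref{e:glower}, we deduce that
\[
\delta_{n+r}^2\le\frac{1+\log(1/g_{n+r})}{n+r}\lesssim\delta_n^2.
\]
If $c$ is small, the lemma thus applies at $n+r$ with $s=r-1$. It gives $g_{n+1}=(1+O(\delta_n))g_{n+r}$.
\end{proof}

\subsection{Bound on the partial sums of contractions}
The left side of \eqref{e:eigen} vanishes for $k=0$, and by \eqref{e:shuffle} it vanishes for $k=n+1$. Fix $1\le k\le n$ and a unit vector $\eta$. Take $\theta=1$ in the definition of $\Psi_N$, and put
\[
t_*:=\frac{k}{n+1},\qquad f(t):=\ip{\eta}{\gamma(t)-\gamma(t_*)}.
\]

\begin{lem}\label{l:admissible}
The function $f$ is $(r,2r!/\alpha)$-admissible.
\end{lem}
\begin{proof}
Let $p:=S_{r-1}/|S_{r-1}|^2$ and $q:=S_r/|S_r|^2$, and set
\[
p_j:=\sum_{i=1}^j(\partial_i^\eta)^*p-\ip{\eta}{\gamma(t_*)}\,q\qquad(0\le j\le r).
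\]
Then $|p_j|\le r|p|+|q|\le2r!/\alpha$. For $j\ge1$, \eqref{e:shuffle} shows that the first term of $p_j$, paired with $S_j(0,t)\otimes S_{r-j}(t,1)$, gives
\[
\ip{\eta}{\gamma(t)}\,\ip{p}{S_{j-1}(0,t)\otimes S_{r-j}(t,1)}.
\]
By \eqref{e:chen} these sum to $\ip{\eta}{\gamma(t)}$. Again by \eqref{e:chen}, the second terms contribute $-\ip{\eta}{\gamma(t_*)}$.
\end{proof}

High powers of $f$ can be estimated with no regard to cancellation, because the marked slot is sampled near $t_*$.

\begin{lem}\label{l:powers}
Let $m\ge1$ with $mr\le n/2$, and let $N:=n+r-mr$. Then
\[
|\Psi_N[f^m]|^2\le\sqrt n\,(Cm/n)^m.
\]
\end{lem}
\begin{proof}
We have $n/2\le N\le n$ and $n+1-N\le mr$, so $|i/N-t_*|\le2(|i-k|+mr)/n$. Since $|f(t)|\le|t-t_*|$, \eqref{e:hoeffding} gives
\[
|G_{N,i}[f^m]|^{1/m}\le\big(\E|U_i-t_*|^m\big)^{1/m}\lesssim\sqrt{m/n}+|i-k|/n.
\]
Also $u(i)^{1/(2m)}|i-k|\le\sqrt{mn}$, because $xe^{-x^2/2}\le1$. Therefore $u(i)|G_{N,i}[f^m]|^2\le(Cm/n)^m$. Multiply by $u(i)$, sum over $i$, and use $\sum_iu(i)\lesssim\sqrt n$.
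\end{proof}

\begin{proof}[Proof of \eqref{e:eigen}]
Write $\delta=\delta_n$ and $m:=\lceil n\delta^2\rceil\le2n\delta^2$, so that $mr\le n/2$ if $c$ is small. Put
\[
x_j:=|\Psi_{n+r-jr}[f^j]|^2\qquad(0\le j\le m).
\]
By Lemma \ref{l:admissible} and Proposition \ref{p:convex}, these numbers satisfy the inequalities of Lemma \ref{l:iterate} with $h\lesssim1/n$.

At least $\sqrt n$ indices $i\in\{1,\dots,n\}$ satisfy $|i-k|\le\sqrt n$, and $u(i)\ge1/e$ for each of them. With Lemma \ref{l:ratio}, this gives
\[
x_0=g_{n+r}^2\sum_{i=1}^{n+r}u(i)^2\simeq\sqrt n\,g_n^2.
\]
Our choice of $m$ and \eqref{e:glower} ensure that $g_n^{-2/m}\le e^4$. Hence \eqref{e:it1} and Lemma \ref{l:powers} yield
\[
\frac{x_1}{x_0}\le\Big(\frac{x_m}{x_0}\Big)^{1/m}+mh\lesssim\frac mn\,g_n^{-2/m}+\frac mn\lesssim\delta^2.
\]
Since $x_1=\sum_{i=1}^nu(i)^2|G_{n,i}[f]|^2$, there is an index $k'\in\{1,\dots,n\}$ with
\begin{equation}\label{e:goodindex}
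|k'-k|\le\sqrt n\qquad\text{and}\qquad|G_{n,k'}[f]|\lesssim\delta g_n.
\end{equation}

Now integrate out the $i$-th time variable in $S_{n+1}$. With $t_0=0$ and $t_{n+1}=1$, we get
\[
\partial_i^\eta S_{n+1}=\int_{0<t_1<\dots<t_n<1}\ip{\eta}{\gamma(t_i)-\gamma(t_{i-1})}\ \gamma'(t_1)\otimes\dots\otimes\gamma'(t_n)\,dt.
\]
The sum over $i\le k'$ telescopes, so
\[
\sum_{i=1}^{k'}\partial_i^\eta S_{n+1}-\ip{\eta}{\gamma(t_*)}S_n=\frac1{n!}\,G_{n,k'}[f].
\]
By \eqref{e:goodindex} this has norm $O(\delta|S_n|)$. Replacing the upper limit $k'$ by $k$ changes it by at most $\sqrt n\,|S_{n+1}|$. By \eqref{e:ratio} that is $O(n^{-1/2}|S_n|)$, and $n^{-1/2}\le\delta$.
\end{proof}

\section{Theorems \ref{t:A} and \ref{t:B}}\label{s:main}

Let $y_i:=(n+1)v_i$ be the value of $\gamma_n'$ on its $i$-th interval. By \eqref{e:formula},
\begin{equation}\label{e:slope}
\ip{\eta}{y_i}=\frac{\ip{\partial_i^\eta G_{n+1}}{G_n}}{g_n^2},\qquad\text{and so}\qquad|y_i|\le\frac{g_{n+1}}{g_n}.
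\end{equation}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{t:B}]
We have $S_n\ne0$ by \eqref{e:glower}. The bound on the second term of \eqref{e:B1} is \eqref{e:ratio}. With \eqref{e:slope}, it gives
\begin{equation}\label{e:speed}
|\gamma_n'|\le1+C\delta_n.
\end{equation}
Pair the tensor in \eqref{e:eigen} with $S_n/|S_n|^2$, and take the supremum over $\eta$. This shows that $|\gamma_n-\gamma|\lesssim\delta_n$ at each time $k/(n+1)$. Between these times both paths move by $O(1/n)$, so \eqref{e:B1} follows.

For \eqref{e:B2} we compare the excess measures of the two paths. The total mass of such a measure on an interval depends only on the endpoint values, while its density controls the tangent. Let $J_j$ be the domain of $\tau_j$, let $e_j$ be its chord direction, and let $e(t):=e_j$ on $J_j$. By \eqref{e:mu},
\[
D:=\sum_j\big(\ell(\tau_j)-\crd(\tau_j)\big)=\sum_j\mu_{e_j}(J_j)=\frac12\int_0^1|\gamma'-e|^2\,dt.
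\]
By the fundamental theorem of calculus on each $J_j$,
\[
\int_0^1\big(1-\ip{e}{\gamma_n'}\big)\,dt\le D+2m\sup|\gamma_n-\gamma|.
\]
Using \eqref{e:speed} and \eqref{e:B1}, we conclude that
\[
\int_0^1|\gamma_n'-e|^2\,dt=\int_0^1\big(|\gamma_n'|^2-1\big)\,dt+2\int_0^1\big(1-\ip{e}{\gamma_n'}\big)\,dt\le2D+Cm\delta_n.
\]
Now \eqref{e:B2} follows from $|\gamma_n'-\gamma'|^2\le2|\gamma_n'-e|^2+2|\gamma'-e|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
By Proposition \ref{p:length}, $\delta_n\to0$ and all high levels are nonzero. In particular, \eqref{e:hyp} holds for some $r$ and $\alpha$. The limit of the ratios follows from \eqref{e:B1}. By \eqref{e:B2}, every fixed division of $\gamma$ satisfies
\[
\limsup_{n\to\infty}\int_0^1|\gamma_n'-\gamma'|^2\,dt\le8\Big(1-\sum_j\crd(\tau_j)\Big).
\]
By the definition of length, the right side can be made arbitrarily small.
\end{proof}

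\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{c:word}]
Let $z:=\gamma^w-\gamma$. Square \eqref{e:eigen}, sum over the $d$ coordinate vectors $\eta$, and discard the words with $S(w)=0$. This gives $\E|z(\frac k{n+1})|^2\lesssim d\delta_n^2$ for every $k$. Each edge of $\gamma^w$ has expected squared length at most $|S_{n+1}|^2/|S_n|^2\lesssim n^{-2}$. Hence $\E\|z'\|_{L^2}^2\lesssim1$ and $\E\|z\|_{L^2}^2\lesssim d\delta_n^2$. Since $z(0)=0$, we have $\sup|z|^2\le2\|z\|_{L^2}\|z'\|_{L^2}$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pointwise}]
We use two facts proved above: $g_n=e^{-o(n)}$ and $g_{n+1}/g_n\to1$.

(i) Let $\gamma'=e$ on $J$, and fix $[t,t']\subseteq J$ with $t<t'$. Consider indices $i\le i'$ for which $\frac i{n+1}$ and $\frac{i'}{n+1}$ lie in $[t,t']$. By \eqref{e:hoeffding}, outside an event of exponentially small probability all of $U_i,\dots,U_{i'}$ lie in $J$. In that case, contracting slot $i$ or slot $i'$ of $\gamma'(U_1)\otimes\dots\otimes\gamma'(U_{n+1})$ gives the same tensor. So \eqref{e:slope} shows that $|y_i-y_{i'}|\to0$, uniformly in such indices. The average of these slopes tends to $e$ because $\gamma_n\to\gamma$ uniformly. Hence they all do.

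(ii) Fix an integer $W\ge4$ and $0<\epsilon<W^{-2}$. Choose $\sigma>0$ so that $|\gamma'(t)-\gamma'(t')|\le\epsilon$ when $|t-t'|\le2\sigma$. Below, constants in $O(\cdot)$ are absolute, and $o(1)$ is uniform in $k$ as $n\to\infty$. Given $1\le k\le n+1$, put $e:=\gamma'(\frac k{n+1})$ and choose an integer $a$ with $0\le a<k\le a+W\le n+1$.

Take $n+j$ ordered uniform points, where $0\le j\le3$. Call the first $a$ and the last $n+1-a-W$ of them \textit{outer}, and the other $W-1+j$ \textit{inner}. The inner points lie in one gap of $[0,1]$ left by the outer points. Write the length of that gap as $Wx/(n+1)$. Integrating out the inner points shows that the law of the outer points has density $\kappa_jx^j$ with respect to their law for $j=0$, where
\[
\kappa_0=\kappa_1=1,\qquad\kappa_3\ge\frac{W^2}{(W+1)(W+2)}.
\]

Number the outer points as for $j=0$. Call them \textit{good} if $|U_i-i/n|\le\sigma$ for each outer index $i$. By \eqref{e:hoeffding}, this fails with exponentially small probability for each $j\le3$. For good configurations and large $n$, the tangent at every inner point is within $\epsilon$ of $e$.

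Let $U$ and $V$ be independent outer configurations with $j=0$, and let $x$ and $x'$ be their gap variables. Define
\[
Q[F]:=g_n^{-2}\,\E\Big[F\,\mathbf 1_{\{U,V\text{ good}\}}\prod_{i\text{ outer}}\ip{\gamma'(U_i)}{\gamma'(V_i)}\Big].
\]
Every factor in the product is positive, so $Q$ is integration against a positive measure which is symmetric in $U$ and $V$.

Write each inner product of two levels as an expectation over two independent samples. On good configurations the inner slots contribute a factor $1+O(W\epsilon)$. The other configurations contribute $o(g_n^2)$. If $I$ is a set of three inner slots of $G_{n+3}$, we obtain
\begin{align*}
\ip{e}{y_k}&=(1+O(W\epsilon))\,Q[x]+o(1),\\
g_{n+1}^2/g_n^2&=(1+O(W\epsilon))\,Q[xx']+o(1),\\
g_{n+3}/g_n\ge g_n^{-2}\ip{\partial_I^{e\otimes e\otimes e}G_{n+3}}{G_n}&=(1+O(W\epsilon))\,\kappa_3\,Q[x^3]+o(1).
\end{align*}
Two applications of the Cauchy--Schwarz inequality give $Q[xx']^2\le Q[x^2]^2\le Q[x]\,Q[x^3]$. For large $W$ it follows that $\ip{e}{y_k}\ge1-O(1/W)-o(1)$. Since $|y_k|\le1+o(1)$ by \eqref{e:slope}, we get $|y_k-e|^2\le O(1/W)+o(1)$. Let $n\to\infty$ and then $W\to\infty$.
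\end{proof}

\end{document}
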